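\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gra}{graph}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{CF}^{\textup{sa}}}
\newcommand{\BF}{\mathcal{BF}^{\textup{sa}}}

\title{On the Uniqueness of Spectral Flow without the Homotopy Axiom
and a Sharp Comparison Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext[1]{{\bf 2020 Mathematics Subject Classification: Primary 58J30;
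Secondary 47A53, 47A55, 20K20, 53D12}}

\begin{abstract}
\noindent
The spectral flow is a signed count of the eigenvalues that cross $0$ along a path of selfadjoint Fredholm operators. Starostka and Waterstraat characterised it, for paths with arbitrary endpoints, by additivity under concatenation, homotopy invariance, vanishing on invertible paths and a normalisation. We show that the homotopy axiom can be deleted, because every additive integer-valued function on the paths of a topological space is homotopy invariant. The remaining axioms are independent, and they determine an invariant with values in an abelian group if and only if that group is cotorsion-free. We include real and equivariant operators and answer a question of Izydorek, Janczewska, Starostka and Waterstraat. In a second part, we extend the comparison principle for gap-continuous paths to relatively compact perturbations that need be neither bounded nor continuous in the parameter. It holds under a uniform relative estimate with constant $1$ and fails for every larger constant.
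\end{abstract}

\section{Introduction}
Atiyah, Patodi and Singer \cite{APS} associated to a path of selfadjoint Fredholm operators an integer, its spectral flow, which counts the eigenvalues crossing $0$ upwards minus those crossing downwards. Phillips \cite{Phillips} gave an analytic definition, and Boo{\ss}-Bavnbek, Lesch and Phillips \cite{BLP} extended it to gap-continuous paths of unbounded operators. A comprehensive account is \cite{DSW}.

A standard way to identify another invariant with the spectral flow is to verify a list of axioms. For paths with invertible endpoints, such lists are due to Robbin and Salamon \cite{RS}, to Ciriza, Fitzpatrick and Pejsachowicz \cite{CFP} and to Lesch \cite{Lesch}. Starostka and Waterstraat \cite{SW} admitted arbitrary endpoints. Their axioms are additivity under concatenation (C), homotopy invariance (H), vanishing on paths of invertible operators (Z) and a normalisation (N). Recently, Izydorek, Janczewska, Starostka and Waterstraat \cite{IJSW} extended \cite{CFP} to bounded operators that are equivariant under a compact Lie group. They use a direct sum axiom, and ask whether concatenation, homotopy invariance and a suitable normalisation suffice as well. Homotopy invariance is a hypothesis in all of these theorems.

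Our main result, Theorem \ref{thm-main}, removes this hypothesis from the theorem of \cite{SW}: \emph{the properties (C), (Z) and (N) alone characterise the spectral flow}. Nothing is assumed in place of (H), not even invariance under reparametrisation. The theorem also weakens (N), and it holds for real and complex, bounded and unbounded, and equivariant operators. We show that none of its axioms can be omitted, and that the integers can be replaced by an abelian group $G$ precisely if $G$ is cotorsion-free. Thus the homotopy axiom is redundant for $\Z$ and for representation rings, but not for $\Z/2\Z$ or $\mathbb{R}$. Neither is it redundant if only paths with invertible endpoints are considered. One step of the proof, Theorem \ref{thm-admissible}, answers the question from \cite{IJSW} in the affirmative.

To derive (H) from (C) we borrow a method from the topology of wild spaces. Solving infinite systems of equations by nested infinite products goes back to Higman \cite{Higman}. Cannon and Conner \cite{CC} used such products to study homomorphisms from fundamental groups, and the relation to cotorsion groups was developed by Eda and Fischer \cite{EF}, Herfort and Hojka \cite{HH}, and Conner, Herfort, Kent and Pave\v{s}i\'c \cite{CHKP}. The loops in our Lemma \ref{lemma-equations} are modelled on \cite[\S 3]{EF} and \cite{CHKP}. Those works deal with homotopy classes from the outset. The new observation is that the construction can be carried out on parametrised paths. It then has content even in a square, where it yields homotopy invariance.

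The other principal result of \cite{SW} is a comparison principle for bounded, norm-continuous, relatively compact perturbations of a gap-continuous path. For bounded paths it is due to Pejsachowicz and Waterstraat \cite[\S 7]{PW}, and unbounded relatively compact perturbations of a fixed operator were treated in the Riesz topology in \cite[\S 3]{Lesch}. In Theorem \ref{thm-comparison} we compare any two gap-continuous paths $\A$ and $\B$ whose difference $\K_\lambda$ is $\A_\lambda$-compact and satisfies $\|\K_\lambda u\|\leq a\|u\|+\|\A_\lambda u\|$. No continuity of $\K$ is required. The coefficient $1$ of $\|\A_\lambda u\|$ cannot be increased, even for perturbations of rank one.

Section 2 collects the definitions. In Section 3 we first deduce homotopy invariance from additivity, then treat paths with invertible endpoints, and combine the two to prove the main theorem. We then show its optimality and give an application to the Maslov index. Section 4 contains the comparison principle and the example showing that it is sharp.

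\section{The Spectral Flow}

\subsection{Definition and Basic Properties}
Let $H\neq\{0\}$ be a separable real or complex Hilbert space, possibly of finite dimension, and let $I=[0,1]$. We write $\CF(H)$ for the set of selfadjoint Fredholm operators on $H$ and $\BF(H)$ for the bounded ones. The \textit{gap-metric} $d_G(S,T)$ is the norm distance of the orthogonal projections onto the graphs of $S$ and $T$. The \textit{Riesz metric} is $\|F(S)-F(T)\|$, where $F(T)=T(I_H+T^2)^{-1/2}$. It induces a finer topology than $d_G$, and both metrics induce the norm topology on bounded operators (see \cite{Lesch}). The map $(T,t)\mapsto T+tI_H$ is continuous for both. For $d_G$ this is contained in \cite[Thm. 3.7]{SW}. For the Riesz metric it holds because $F(T+tI_H)=f(t,F(T))$ for a continuous function $f$ on $\mathbb{R}\times[-1,1]$.

We denote by $E(T,J)$ the range of the spectral projection $\chi_J(T)$, and we recall the following fact from \cite[\S 2]{BLP}.

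\begin{lemma}\label{lemma-BLP}
For $a>0$, the set of all $T\in\CF(H)$ with $\pm a\notin\sigma(T)$ and $[-a,a]\cap\sigma_{ess}(T)=\emptyset$ is gap-open. On this set, $\chi_{[-a,a]}(T)$ has finite rank and is a norm-continuous function of $T$.
\end{lemma}

Let a compact Lie group $\Gamma$ act orthogonally or unitarily on $H$. The Grothendieck group $R(\Gamma)$ of finite-dimensional representations over the scalar field of $H$ is the free abelian group on the irreducible ones. If $\Gamma$ is trivial, then $R(\Gamma)=\Z$ and the class $[V]$ of a space $V$ is its dimension.

Consider the $\Gamma$-equivariant operators in $\CF(H)$ with the gap or the Riesz topology, or those in $\BF(H)$ with the norm topology. We let $X$ be any union of path components of one of these three spaces, and $Y$ the set of invertible elements of $X$. The settings of \cite{SW} will be called the \textit{classical cases}. In these, $\Gamma$ is trivial, $H$ is complex and of infinite dimension, and $X$ is $\CF(H)$ with the gap topology, $\CF_\ast(H)$ with the Riesz topology or $\BF_\ast(H)$ with the norm topology. The star means that $F(T)$ has essential spectrum on both sides of $0$. In the classical cases $Y$ is path-connected (\cite[Thm. 4.1]{SW}, based on \cite{Lesch}).

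Let $\Omega(X)$ be the set of continuous maps $I\to X$, and $\Omega(X,Y)$ the subset of \textit{admissible} paths, whose endpoints lie in $Y$. Paths on other compact intervals are transferred to $I$ by the increasing affine bijection. The reverse of $\A$ is denoted by $\A'$. If $\A^1_1=\A^2_0$, then $\A^1\ast\A^2$ is the path that equals $\A^1_{2\lambda}$ for $\lambda\leq\frac12$ and $\A^2_{2\lambda-1}$ for $\lambda\geq\frac12$.

For $\A\in\Omega(X)$, Lemma \ref{lemma-BLP} provides $0=\lambda_0<\dots<\lambda_N=1$ and $a_1,\dots,a_N>0$ such that
\begin{equation}\label{partition}
\pm a_i\notin\sigma(\A_\lambda),\quad [-a_i,a_i]\cap\sigma_{ess}(\A_\lambda)=\emptyset,\qquad\lambda\in[\lambda_{i-1},\lambda_i].
\end{equation}
The \textit{spectral flow} is
\begin{equation}\label{def-sfl}
\sfl_\Gamma(\A)=\sum_{i=1}^N\big([E(\A_{\lambda_i},[0,a_i])]-[E(\A_{\lambda_{i-1}},[0,a_i])]\big)\in R(\Gamma),
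\end{equation}
and we write $\sfl$ if $\Gamma$ is trivial. It does not depend on the choices, and $\mu=\sfl_\Gamma$ has the following properties.
\begin{itemize}
\item[(C)] $\mu(\A^1\ast\A^2)=\mu(\A^1)+\mu(\A^2)$ whenever $\A^1_1=\A^2_0$.
\item[(Z)] $\mu(\A)=0$ for every path $\A$ in $Y$.
\item[(H)] $\mu(h(0,\cdot))=\mu(h(1,\cdot))$ for every continuous $h:I^2\to X$ such that $h(\cdot,0)$ and $h(\cdot,1)$ are constant.
\item[(HI)] $\mu(h(0,\cdot))=\mu(h(1,\cdot))$ for every continuous $h:I^2\to X$ such that $h(\cdot,0)$ and $h(\cdot,1)$ are paths in $Y$.
\end{itemize}
We refer to \cite{Phillips}, \cite{BLP} and, for the equivariant version, to \cite{IJW}. The proofs are the same in all our settings, since equivariant orthogonal projections at distance less than $1$ have isomorphic ranges.

For $T\in X$ we set $\delta(T)=\frac12\dist(0,\sigma(T)\setminus\{0\})$, with $\delta(0)=1$, and
\[\Sh^T=\{T+tI_H\}_{-\delta(T)\leq t\leq\delta(T)},\qquad \Sh^T_+=\{T+tI_H\}_{0\leq t\leq\delta(T)}.\]
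By \eqref{def-sfl}, the spectral flow also satisfies
\begin{itemize}
\item[(N)] $\mu(\Sh^T)=[\ker T]$ and $\mu(\Sh^T_+)=0$ for all $T\in X$.
\end{itemize}

\section{On the Uniqueness of the Spectral Flow}
The theorem that we are going to improve is \cite[Thm. 4.3]{SW}. It states that, in the classical cases, $\sfl$ is the only map $\Omega(X)\to\Z$ with the properties (C), (H), (Z) and (N).

\subsection{Homotopy Invariance from Concatenation}
An abelian group $D$ is \textit{cotorsion} if $\Ext(\mathbb{Q},D)=0$, or equivalently, if $\Ext(M,D)=0$ for all torsion-free abelian groups $M$ (see \cite[\S 54]{Fuchs}). An abelian group is \textit{cotorsion-free} if it has no non-zero cotorsion subgroup. By a theorem of G\"obel and Wald (see \cite[\S 2]{EF}), this means that it is torsion-free and contains neither $\mathbb{Q}$ nor the $p$-adic integers for any prime $p$. In particular, $\Z$ and $R(\Gamma)$ are cotorsion-free.

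The properties (C) and (H) make sense for paths in any topological space.

\begin{theorem}\label{thm-automatic}
Let $\mathcal{X}$ be a topological space and $G$ a cotorsion-free abelian group. If $\mu:\Omega(\mathcal{X})\to G$ satisfies (C), then
\begin{equation}\label{square}
\mu(h(0,\cdot))+\mu(h(\cdot,1))=\mu(h(\cdot,0))+\mu(h(1,\cdot))
\end{equation}
for every continuous $h:I^2\to\mathcal{X}$. In particular, $\mu$ satisfies (H).
\end{theorem}

We need two lemmas, in which $G$ is any abelian group and $\nu:\Omega(I^2)\to G$ is any map satisfying (C). A constant path $c$ equals $c\ast c$, and so $\nu(c)=0$. For $U\subset I^2$, let $D(U)$ be the subgroup of $G$ generated by the values of $\nu$ on all closed paths in $U$.

\begin{lemma}\label{lemma-cover}
If $U_1,\dots,U_m$ are relatively open and cover $I^2$, then $D(I^2)=D(U_1)+\dots+D(U_m)$.
\end{lemma}

\begin{proof}
After dividing $G$ by the right hand side, we can assume that $\nu$ vanishes on the closed paths in each $U_i$. Let $\gamma$ be a closed path in $I^2$ and $k(s,t)=(1-s)\gamma(t)+s\gamma(0)$. Choose $N$ such that $k$ maps each square of the grid of mesh $2^{-N}$ into some $U_i$.

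We parametrise each edge $e$ of the grid affinely in the direction of the increasing coordinate and abbreviate $\nu(k\circ e)$ by $\nu_e$. The reverse of $k\circ e$ has the value $-\nu_e$, as the concatenation of the two is a closed path in some $U_i$. Hence, for each square of the grid,
\[\nu_{\rm bottom}+\nu_{\rm right}-\nu_{\rm top}-\nu_{\rm left}=0.\]
When these equations are added, the interior edges cancel. As the grid is dyadic, each side of $I^2$ is equal, as a parametrised path, to an iterated concatenation of its $2^N$ edges. Thus (C) gives
\[\nu(k(\cdot,0))+\nu(k(1,\cdot))-\nu(k(\cdot,1))-\nu(k(0,\cdot))=0.\]
The first three paths are constant and the last one is $\gamma$. So $\nu(\gamma)=0$.
\end{proof}

\begin{lemma}\label{lemma-equations}
For all $g_0,g_1,\ldots\in D(I^2)$ and all positive integers $m_0,m_1,\dots$, there are $x_0,x_1,\ldots\in D(I^2)$ such that
\[x_n=g_n+m_nx_{n+1},\qquad n\geq0.\]
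\end{lemma}

\begin{proof}
We use the maximum norm on $I^2$. Let $Z_n=I^2\cap2^{-n}\Z^2$ and
\[U_{n,z}=\{y\in I^2:\,|y-z|<2^{-n}\},\qquad z\in Z_n.\]
For each $n$, these convex and relatively open sets cover $I^2$. For each $w\in Z_{n+1}$ we choose one $z\in Z_n$ with $|w-z|\leq2^{-n-1}$ and call $w$ a child of $z$. Then $U_{n,z}$ contains $U_{n+1,w}$ as well as the straight path $p_{n,w}$ from $z$ to $w$.

If $\gamma$ is a closed path in $U_{n,z}$ and $p$ is the straight path from $z$ to $\gamma(0)$, then $\nu(\gamma)=\nu((p\ast\gamma)\ast p')-\nu(p\ast p')$. As loops at $z$ can be concatenated, every element of $D(U_{n,z})$ is the difference of the values of two loops in $U_{n,z}$ based at $z$. By Lemma \ref{lemma-cover}, there are therefore such loops $\alpha^\pm_{n,z}$ with
\begin{equation}\label{gn}
g_n=\sum_{z\in Z_n}\big(\nu(\alpha^+_{n,z})-\nu(\alpha^-_{n,z})\big).
\end{equation}
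We claim that there are loops $\beta^\pm_{n,z}$ in $I^2$, based at $z$, such that
\begin{equation}\label{recursion}
\beta^\pm_{n,z}=\alpha^\pm_{n,z}\ast\prod_{w\text{ child of }z}\Big(p_{n,w}\ast(\beta^\pm_{n+1,w})^{m_n}\ast p'_{n,w}\Big)
\end{equation}
for all $n\geq0$ and $z\in Z_n$. Here products and powers are finite concatenations, whose order and bracketing are fixed once for each pair $(n,z)$.

To see this, fix a sign and omit it from the notation. For $N\geq0$, let $\beta^N_{n,z}$ be the constant loop at $z$ if $n\geq N$, and define it by \eqref{recursion} for $n=N-1,\dots,0$. By downward induction, $\beta^N_{n,z}$ lies in $U_{n,z}$. So for $M\geq N$, the uniform distance between $\beta^M_{n,z}$ and $\beta^N_{n,z}$ is at most $2^{-N}$ if $n=N$. By \eqref{recursion}, the same bound follows for all $n\leq N$. Hence $\beta^N_{n,z}$ converges uniformly as $N\to\infty$, and the limits satisfy \eqref{recursion}.

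Now set
\[x_n=\sum_{z\in Z_n}\big(\nu(\beta^+_{n,z})-\nu(\beta^-_{n,z})\big)\in D(I^2).\]
As \eqref{recursion} is an equality of parametrised paths with finitely many factors, we can apply (C) to it. We sum over $z$ and subtract the results for the two signs. The terms $\nu(p_{n,w})$ and $\nu(p'_{n,w})$ cancel, and each $w\in Z_{n+1}$ is a child of exactly one $z$. By \eqref{gn}, we obtain $x_n=g_n+m_nx_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-automatic}]
The map $\nu(\gamma)=\mu(h\circ\gamma)$ on $\Omega(I^2)$ satisfies (C). Let $D=D(I^2)$. The group $\mathbb{Q}$ has a free resolution with generators $e_n\mapsto1/n!$ and relations $e_n-(n+1)e_{n+1}$, $n\geq0$. Thus $\Ext(\mathbb{Q},D)$ is the cokernel of the map $(x_n)\mapsto(x_n-(n+1)x_{n+1})$ on the group of sequences in $D$ (cf. \cite{HH}). This cokernel vanishes by Lemma \ref{lemma-equations}. So $D$ is a cotorsion subgroup of $G$, and hence $D=0$.

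If now $\gamma_1,\gamma_2$ are paths in $I^2$ with the same endpoints, then $\nu(\gamma_1)=-\nu(\gamma_2')=\nu(\gamma_2)$. For the two paths from $(0,0)$ to $(1,1)$ along the boundary of $I^2$, this is \eqref{square}.
\end{proof}

\begin{rem}
For a free abelian group $G$, such as $\Z$ or $R(\Gamma)$, no homological algebra is needed. Given $g\in D$, take $g_n=g$ and $m_n=3$. Then $2x_n+g=3(2x_{n+1}+g)$, so that $2x_0+g$ is divisible by all powers of $3$ and vanishes. Hence $D=2D$, which forces $D=0$.
\end{rem}

\subsection{The Case of Admissible Paths}
We return to the operator spaces $(X,Y)$ and set
\[W=\{T\in X:\ \ker T\text{ is a non-zero irreducible representation of }\Gamma\}.\]
For trivial $\Gamma$, these are the operators with one-dimensional kernel. Let $G$ be an abelian group and $\varphi:R(\Gamma)\to G$ a homomorphism, the main example being the identity of $R(\Gamma)$. We weaken the first half of (N) as follows.
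\begin{itemize}
\item[(NW)] Each path component of $W$ contains some $T$ such that $\mu(\Sh^T)=\varphi([\ker T])$.
\end{itemize}
The next theorem answers the question at the end of \cite[\S 2]{IJSW}. Its proof uses neither the connectedness of $Y$, which is the obstacle pointed out there, nor the fundamental group of $X$.

\begin{theorem}\label{thm-admissible}
If $\mu:\Omega(X,Y)\to G$ satisfies (C), (HI) and (NW), then $\mu=\varphi\circ\sfl_\Gamma$.
\end{theorem}

\begin{proof}
The map $\nu=\mu-\varphi\circ\sfl_\Gamma$ satisfies (C) and (HI). Therefore it is invariant under reparametrisations that fix the endpoints, changes sign under reversal and vanishes on paths in $Y$. Moreover, $\nu(\Sh^T)$ does not change if $\delta(T)$ is replaced by any $\delta>0$ with $\sigma(T)\cap[-\delta,\delta]\subset\{0\}$. All homotopies below stay in $X$ because $X$ is a union of path components.

We first show that $\nu(\Sh^T)=0$ for all $T\in W$. Let $\{T_s\}_{s\in I}$ be a path in $W$, $s_0\in I$ and $a=\delta(T_{s_0})$. For $s$ near $s_0$, Lemma \ref{lemma-BLP} shows that $E(T_s,[-a,a])$ is isomorphic to $\ker T_{s_0}$, and so irreducible. It contains the non-zero invariant subspace $\ker T_s$, which implies $\sigma(T_s)\cap[-a,a]=\{0\}$. By applying (HI) to $T_s+tI_H$, $|t|\leq a$, we see that $\nu(\Sh^{T_s})$ is locally constant in $s$. Thus $\nu(\Sh^T)$ is constant on each path component of $W$, and it vanishes by (NW).

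Next we show that $\nu$ vanishes on every admissible path of the form $\{T+tI_H\}_{0\leq t\leq d}$. The space $E(T,[-d,0])$ is of finite dimension. It is an orthogonal sum of irreducible subspaces $V_1,\dots,V_m$, on which $T$ acts by scalars $\tau_1,\dots,\tau_m\in(-d,0)$. Let $P_j$ be the orthogonal projection onto $V_j$, and choose pairwise different $\tilde\tau_1,\dots,\tilde\tau_m\in(-d,0)$. The homotopy
\[(s,t)\mapsto T+s\sum_{j=1}^m(\tilde\tau_j-\tau_j)P_j+tI_H\]
is invertible for $t=0$ and $t=d$. For $s=1$, the only non-trivial kernels are the spaces $V_j$, which occur at $t=-\tilde\tau_j$. Up to reparametrisation, this path is a concatenation of paths in $Y$ and of shortened paths $\Sh^S$ with $S\in W$. So its value is $0$ by the first step, and the claim follows from (HI).

Finally, let $\A$ be admissible. Choose $\lambda_i$ and $a_i$ as in \eqref{partition} and set $a_0=a_{N+1}=0$. Let $c=(c_1,c_2)$ be the polygonal path in the plane with the successive vertices
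\[(\lambda_0,a_0),\ (\lambda_0,a_1),\ (\lambda_1,a_1),\ (\lambda_1,a_2),\ \dots,\ (\lambda_N,a_N),\ (\lambda_N,a_{N+1}).\]
By \eqref{partition}, $h(s,t)=\A_{c_1(t)}+sc_2(t)I_H$ is a homotopy of Fredholm operators with fixed invertible endpoints, and $h(0,\cdot)$ is a reparametrisation of $\A$. In $h(1,\cdot)$, the horizontal edges of $c$ give paths in $Y$. The vertical edges give constant paths, admissible paths as in the second step, or reverses of such paths. Hence $\nu(\A)=\nu(h(1,\cdot))=0$.
\end{proof}

\begin{rem}
Lesch's theorem \cite{Lesch} prescribes $\mu$ on a single path. In the equivariant case, no finite number of paths suffices in general, even if $X$ is path-connected and contained in $\BF_\ast(H)$. Let $\Gamma=\Z/2\Z$ act by $\pm1$ on infinite-dimensional spaces $H_\pm$. Let $X$ consist of all $T_+\oplus T_-$, where $T_+\in\BF_\ast(H_+)$ and $T_-\in\BF(H_-)$ has essential spectrum in $(0,\infty)$. The Morse index $m(T)$ of $T_-$ is locally constant and unbounded on $Y$. Now $\sfl_\Gamma(\A)+f(m(\A_0))-f(m(\A_1))$ satisfies (C) and (HI) for every $f:\mathbb{N}_0\to R(\Gamma)$, and finitely many paths involve only finitely many values of $f$.
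\end{rem}

\subsection{The Main Theorem}
The second half of (N) is a convention about non-invertible endpoints, which we state separately.
\begin{itemize}
\item[(E)] $\mu(\Sh^T_+)=0$ for all $T\in X$.
\end{itemize}

\begin{theorem}\label{thm-main}
Let $G$ be a cotorsion-free abelian group and $\varphi:R(\Gamma)\to G$ a homomorphism. If $\mu:\Omega(X)\to G$ satisfies (C), (Z) and (NW), then
\begin{equation}\label{mainformula}
\mu(\A)=\varphi(\sfl_\Gamma(\A))+\mu(\Sh^{\A_0}_+)-\mu(\Sh^{\A_1}_+),\qquad\A\in\Omega(X).
\end{equation}
If (E) holds as well, then $\mu=\varphi\circ\sfl_\Gamma$. In particular, $\sfl_\Gamma$ is the only map $\Omega(X)\to R(\Gamma)$ that satisfies (C), (Z) and (N).
\end{theorem}

\begin{proof}
By Theorem \ref{thm-automatic}, $\mu$ satisfies \eqref{square}. This implies (H), so that $\mu$ changes sign under reversal. Together with (Z), it also implies (HI). Hence $\mu=\varphi\circ\sfl_\Gamma$ on $\Omega(X,Y)$ by Theorem \ref{thm-admissible}. For $\A\in\Omega(X)$, the path $((\Sh^{\A_0}_+)'\ast\A)\ast\Sh^{\A_1}_+$ is admissible and has the same spectral flow as $\A$. Thus
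\[-\mu(\Sh^{\A_0}_+)+\mu(\A)+\mu(\Sh^{\A_1}_+)=\varphi(\sfl_\Gamma(\A)),\]
which is \eqref{mainformula}. The other assertions follow, as (N) implies (E) and (NW) with $\varphi=\mathrm{id}$.
\end{proof}

In the classical cases, (NW) is a single equation, and we can list all solutions of (C) and (Z).

\begin{cor}\label{cor-classical}
In the classical cases, $W$ is path-connected. A map $\mu:\Omega(X)\to\Z$ satisfies (C) and (Z) if and only if
\[\mu(\A)=k\sfl(\A)+f(\A_0)-f(\A_1),\qquad\A\in\Omega(X),\]
for some $k\in\Z$ and some function $f:X\to\Z$ that vanishes on $Y$.
\end{cor}

\begin{proof}
Let $T_1,T_2\in W$. By conjugating $T_1$ with a norm-continuous path of unitaries, we can assume that both have the same kernel $L$. Their restrictions to $L^\perp$ belong to the path-connected set $Y$ of the Hilbert space $L^\perp$. So $W$ is path-connected.

If $\mu$ satisfies (C) and (Z), we take any $T\in W$ and apply Theorem \ref{thm-main}, where $\varphi$ is multiplication by $k=\mu(\Sh^T)$. The function $f(S)=\mu(\Sh^S_+)$ vanishes on $Y$ by (Z). The converse is clear.
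\end{proof}

\subsection{The Optimality of the Assumptions}
In this section, $X$ is one of the classical spaces. We fix $T_\ast=P_+-P_-\in W$, where $P_+,P_-,P$ are orthogonal projections with sum $I_H$ such that $P_\pm$ have infinite rank and $P$ has rank one. We first show that the class of groups in Theorem \ref{thm-main} cannot be enlarged.

\begin{theorem}\label{thm-groups}
Let $G$ be an abelian group and $g\in G$. The following are equivalent.
\begin{itemize}
\item[(i)] $G$ is cotorsion-free.
\item[(ii)] Every map $\Omega(X)\to G$ that satisfies (C) also satisfies (H).
\item[(iii)] The only map $\mu:\Omega(X)\to G$ that satisfies (C), (Z), (E) and $\mu(\Sh^T)=(\dim\ker T)g$ for all $T\in X$ is $\mu(\A)=\sfl(\A)g$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{thm-automatic} and \ref{thm-main}, (i) implies (ii) and (iii). Assume that $G$ has a cotorsion subgroup $D\neq0$. We construct a map $\nu:\Omega(X)\to D$ that satisfies (C) and (Z), vanishes on all $\Sh^T$ and $\Sh^T_+$, and is non-zero on a contractible loop. Then $\nu$ violates (ii), and $\sfl(\cdot)g+\nu$ violates (iii).

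The segments
\[J_j=\{T_\ast+xP:\ 2^{-2j-1}\leq x\leq2^{-2j}\}\subset X,\qquad j\geq1,\]
are pairwise disjoint and converge to $T_\ast$. A \textit{passage} of $\A\in\Omega(X)$ through $J_j$ is an interval $[c,d]\subset I$ such that $\A_c$ and $\A_d$ are the two different ends of $J_j$, and $\A_\lambda$ belongs to $J_j$ without being an end for $c<\lambda<d$. We give it the sign $+1$ if it starts at the end with the smaller $x$, and $-1$ otherwise. For fixed $j$, different passages have disjoint interiors, and their lengths are bounded below by the uniform continuity of $\A$. So there are only finitely many, and we let $n_j(\A)$ be the sum of their signs. Let
\[\rho(\A)=[(n_j(\A))_{j\geq1}]\in M:=\prod_{j\geq1}\Z\Big/\bigoplus_{j\geq1}\Z.\]

We have $n_j(\A^1\ast\A^2)=n_j(\A^1)+n_j(\A^2)$ unless $\A^1_1\in J_j$, which happens for at most one $j$. Hence $\rho$ satisfies (C). A path in $Y$ has positive distance from $T_\ast$ and so meets only finitely many $J_j$, which shows (Z). The paths $\Sh^T$ and $\Sh^T_+$ meet the line $T_\ast+\mathbb{R}P$ at most once, and so $\rho$ vanishes on them.

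The solid triangle with vertices $T_\ast$, $T_\ast+\frac12P$, $T_\ast+\frac12I_H$ lies in $X$. Its boundary, traversed in this order, is a contractible loop on which $\rho$ takes the value $e=[(1,1,\dots)]$. The element $e$ has infinite order. The group $M/\Z e$ is the quotient of all integer sequences by the eventually constant ones, and so it is torsion-free. Thus $\Ext(M/\Z e,D)=0$, and every homomorphism $\Z e\to D$ extends to $M$. In particular, there is $\psi:M\to D$ with $\psi(e)\neq0$, and $\nu=\psi\circ\rho$ is as required.
\end{proof}

\begin{rem}
For $G=\Z$ and $\varphi=\mathrm{id}$, the axioms (C), (Z), (NW) and (E) are independent. The map $|\sfl|$ violates only (C), and $2\sfl$ violates only (NW). The map $\sfl(\A)+f(\A_0)-f(\A_1)$ violates only (E) if $f(T)=\dim\ker T$, and only (Z) if $f$ is the characteristic function of $X\cap(T_\ast+\mathbb{R}I_H)$.
\end{rem}

\begin{rem}
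It is essential that $\mu$ is defined on all paths: in Theorem \ref{thm-admissible}, (HI) cannot be replaced by (Z), even for $G=\Z$. For $\A\in\Omega(X,Y)$, let $\kappa(\A)$ be the number of connected components of $\{\lambda\in I:\A_\lambda\notin Y\}$ on which $\A$ takes both of the values $T_\ast$ and $2T_\ast$. This number is finite by uniform continuity. It is additive, as admissible paths are joined at points of $Y$, and it vanishes on paths in $Y$ and on all $\Sh^T$. So $\sfl+\kappa$ satisfies (C), (Z) and (NW) on $\Omega(X,Y)$. However, $\kappa>0$ on every admissible path that contains $\{sT_\ast\}_{1\leq s\leq2}$ as a subpath.
\end{rem}

\subsection{Application: A Characterisation of the Maslov Index}
Let $\Lambda(n)$ be the Lagrangian Grassmannian of $\mathbb{R}^{2n}$, and $\Lambda^0$ the set of Lagrangians transversal to a fixed one. We recall from \cite{Arnold} that $\Lambda^0$ is path-connected, and that the Maslov index $\mu_{Mas}$ of paths with endpoints in $\Lambda^0$ is additive, vanishes on paths in $\Lambda^0$ and induces an isomorphism $\pi_1(\Lambda(n))\to\Z$.

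\begin{cor}
If $\mu:\Omega(\Lambda(n))\to\Z$ satisfies (C) and vanishes on paths in $\Lambda^0$, then there is $k\in\Z$ such that $\mu=k\mu_{Mas}$ on all paths with endpoints in $\Lambda^0$.
\end{cor}

\begin{proof}
Fix $L\in\Lambda^0$. By Theorem \ref{thm-automatic}, $\mu$ induces a homomorphism $\pi_1(\Lambda(n),L)\to\Z$, which is of the form $k\mu_{Mas}$. Any path with endpoints in $\Lambda^0$ can be completed to a loop at $L$ by paths in $\Lambda^0$, and this changes neither $\mu$ nor $\mu_{Mas}$.
\end{proof}

\section{A Sharp Comparison Theorem}

\subsection{A Comparison Theorem under Unbounded Perturbations}
From now on $\Gamma$ is trivial and $\CF(H)$ carries the gap topology. We write $\|u\|_T=(\|u\|^2+\|Tu\|^2)^{1/2}$ for the graph norm on the domain $\Dom(T)$. An operator $K:\Dom(T)\to H$ is $T$\textit{-compact} if it is compact for this norm. If $T\in\CF(H)$ and $K$ is symmetric and $T$-compact, then $K$ has $T$-bound $0$ by \cite[Thm. 9.7]{Weidmann}, and $T+K\in\CF(H)$ by \cite[Thms. V.4.3, IV.5.26]{Kato}. We write $K\geq0$ if $\langle Ku,u\rangle\geq0$ on $\Dom(T)$.

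We begin with a form of the gap-metric that is adapted to convex combinations.

\begin{lemma}\label{lemma-gap}
For selfadjoint operators $S$ and $T$,
\[d_G(S,T)=\sup\{|\langle Su,v\rangle-\langle u,Tv\rangle|:\ \|u\|_S\leq1,\ \|v\|_T\leq1\}.\]
\end{lemma}

\begin{proof}
As $\gra(T)^\perp=\{(-Tv,v):v\in\Dom(T)\}$, the right hand side is the supremum of the distances from the unit vectors of $\gra(S)$ to $\gra(T)$. By \cite[IV.2]{Kato}, $d_G(S,T)$ is the maximum of this number and the one with $S$ and $T$ interchanged. The two agree, since the right hand side is symmetric in $S$ and $T$.
\end{proof}

The following monotonicity is a standard consequence of analytic perturbation theory.

\begin{lemma}\label{lemma-monotone}
If $T\in\CF(H)$ and $K\geq0$ is symmetric and $T$-compact, then $\sfl(\{T+sK\}_{s\in I})\geq0$.
\end{lemma}

\begin{proof}
After complexification, $T+sK$ is a selfadjoint holomorphic family of type (A), and in particular gap-continuous. Let $s_0\in I$ and $a=\delta(T+s_0K)$. By \cite[VII.1--VII.3]{Kato}, for $s$ near $s_0$ the eigenvalues of $T+sK$ in $[-a,a]$, repeated according to multiplicity, are analytic functions $\tau_j(s)$ with analytic unit eigenvectors $u_j(s)$. From
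\[(\tau_j(s)-\tau_j(r))\langle u_j(s),u_j(r)\rangle=(s-r)\langle u_j(s),Ku_j(r)\rangle\]
we get $\dot\tau_j(r)=\langle u_j(r),Ku_j(r)\rangle\geq0$. So $\dim E(T+sK,[0,a])$ is non-decreasing near $s_0$, and the claim follows from \eqref{def-sfl}.
\end{proof}

\begin{theorem}\label{thm-comparison}
Let $\A$ and $\B$ be gap-continuous paths in $\CF(H)$ such that $\Dom(\A_\lambda)=\Dom(\B_\lambda)$ and $\K_\lambda=\B_\lambda-\A_\lambda$ is $\A_\lambda$-compact for each $\lambda\in I$. Assume that there is $a\geq0$ such that
\begin{equation}\label{relbound}
\|\K_\lambda u\|\leq a\|u\|+\|\A_\lambda u\|,\qquad\lambda\in I,\ u\in\Dom(\A_\lambda).
\end{equation}
Then
\begin{equation}\label{difference}
\sfl(\B)-\sfl(\A)=\sfl(\{\A_1+s\K_1\}_{s\in I})-\sfl(\{\A_0+s\K_0\}_{s\in I}).
\end{equation}
In particular, if $\K_0\leq0$ and $\K_1\geq0$, then $\sfl(\B)\geq\sfl(\A)$.
\end{theorem}

\begin{proof}
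The operators $h(s,\lambda)=\A_\lambda+s\K_\lambda=(1-s)\A_\lambda+s\B_\lambda$ belong to $\CF(H)$. We show that $h$ is continuous at any given $(s_0,\lambda_0)\in I^2$.

There is $c\geq0$ such that $\|\K_{\lambda_0}u\|\leq c\|u\|+\frac12\|\A_{\lambda_0}u\|$, and so $\|\A_{\lambda_0}u\|\leq2\|h(s,\lambda_0)u\|+2c\|u\|$ for all $s\in I$. Hence there is $M$, depending on $\lambda_0$ but not on $s$, such that
\begin{equation}\label{est1}
\max\{\|u\|_{\A_{\lambda_0}},\|u\|_{\B_{\lambda_0}},\|\K_{\lambda_0}u\|\}\leq M\|u\|_{h(s,\lambda_0)},\qquad u\in\Dom(\A_{\lambda_0}).
\end{equation}
We also need a weaker estimate that is uniform in $\lambda$. For $v\in\Dom(\A_\lambda)$, \eqref{relbound} gives $\|\A_\lambda v\|\leq\|h(s,\lambda)v\|+a\|v\|+s\|\A_\lambda v\|$. As in the proof of W\"ust's theorem \cite{Wust}, we absorb the last term. Using also $s\B_\lambda=h(s,\lambda)-(1-s)\A_\lambda$, we obtain
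\[(1-s)\|\A_\lambda v\|\leq\|h(s,\lambda)v\|+a\|v\|,\qquad s\|\B_\lambda v\|\leq2\|h(s,\lambda)v\|+a\|v\|,\]
and consequently
\begin{equation}\label{est2}
(1-s)\|v\|_{\A_\lambda}+s\|v\|_{\B_\lambda}\leq(4+2a)\|v\|_{h(s,\lambda)}.
\end{equation}
The same weights appear in the identity
\begin{align*}
\langle h(s,\lambda_0)u,v\rangle-\langle u,h(s,\lambda)v\rangle
&=(1-s)\big(\langle\A_{\lambda_0}u,v\rangle-\langle u,\A_\lambda v\rangle\big)\\
&\quad+s\big(\langle\B_{\lambda_0}u,v\rangle-\langle u,\B_\lambda v\rangle\big).
\end{align*}
Therefore Lemma \ref{lemma-gap}, \eqref{est1} and \eqref{est2} yield
\[d_G(h(s,\lambda_0),h(s,\lambda))\leq(4+2a)M\max\{d_G(\A_{\lambda_0},\A_\lambda),d_G(\B_{\lambda_0},\B_\lambda)\}.\]
Similarly, $\langle h(s,\lambda_0)u,v\rangle-\langle u,h(s_0,\lambda_0)v\rangle=(s-s_0)\langle\K_{\lambda_0}u,v\rangle$ for $u,v\in\Dom(\A_{\lambda_0})$, which shows that
\[d_G(h(s,\lambda_0),h(s_0,\lambda_0))\leq M|s-s_0|.\]
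So $h$ is continuous, and \eqref{difference} is \eqref{square} for $\mu=\sfl$ (see also \cite[Thm. 3.2]{SW}). The last assertion follows by applying Lemma \ref{lemma-monotone} to $h(\cdot,1)$ and to the reverse of $h(\cdot,0)$.
\end{proof}

The two paths compared in \cite[Thm. 3.9]{SW} differ by a norm-continuous path of bounded relatively compact operators. So \eqref{relbound} holds with $a=\max_\lambda\|\K_\lambda\|$, and that theorem is a special case of Theorem \ref{thm-comparison}.

\subsection{The Optimality of the Constant}
For each single $\lambda$, an estimate as in \eqref{relbound} holds with an arbitrarily small coefficient of $\|\A_\lambda u\|$. The content of \eqref{relbound} is its uniformity in $\lambda$, and here the coefficient $1$ is the exact threshold.

\begin{theorem}\label{thm-sharp}
Let $H$ be of infinite dimension. There are $T\in\CF(H)$ and a gap-continuous path $\B_\lambda=T+\K_\lambda$ in $\CF(H)$ such that
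\begin{itemize}
\item[(i)] each $\K_\lambda$ is bounded, selfadjoint and of rank at most one, and $\K_0=\K_1=0$,
\item[(ii)] for every $b>1$ there is $a\geq0$ with $\|\K_\lambda u\|\leq a\|u\|+b\|Tu\|$ for all $\lambda\in I$ and $u\in\Dom(T)$,
\item[(iii)] $\sfl(\B)=-1$.
\end{itemize}
Hence both conclusions of Theorem \ref{thm-comparison} fail for $\B$ and the constant path $\A_\lambda=T$.
\end{theorem}

\begin{proof}
We refine Fuglede's example of a gap-convergent sequence, in which the sign of a large eigenvalue is flipped (see \cite{BLP}). Let $\{e_k\}_{k\geq1}$ be an orthonormal basis and $Te_k=ke_k$. For a unit vector $v$ in the span of finitely many $e_k$ and $\theta\geq0$, we set
\[K(\theta,v)=-\theta\langle\cdot,T^{1/2}v\rangle T^{1/2}v.\]
If $\theta\neq1$, a direct computation shows that $T+K(\theta,v)$ is invertible and
\begin{equation}\label{inverse}
(T+K(\theta,v))^{-1}=T^{-1}+\frac{\theta}{1-\theta}\langle\cdot,T^{-1/2}v\rangle T^{-1/2}v.
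\end{equation}
For $k\geq1$ and $r\in[k,k+1]$, let
\[v_r=\cos\big(\tfrac\pi2(r-k)\big)e_k+\sin\big(\tfrac\pi2(r-k)\big)e_{k+1},\qquad\theta_r=1+r^{-1/2},\]
and $T_r=T+K(\theta_r,v_r)$. By \eqref{inverse}, $T_r^{-1}$ is norm-continuous in $r$, and
\[\|T_r^{-1}-T^{-1}\|\leq\frac{1+\sqrt r}{k}\longrightarrow0,\qquad r\to\infty.\]
As inversion preserves $d_G$, we obtain with $T_\infty=T$ a gap-continuous path $\{T_r\}_{1\leq r\leq\infty}$ of invertible operators from $T+K(2,e_1)$ to $T$.

We identify $[1,\infty]$ with $I$ by an increasing homeomorphism, and let $\B$ be the concatenation of $\{T+K(\theta,e_1)\}_{0\leq\theta\leq2}$ with this path. Then (i) holds. Along the first part, one simple eigenvalue moves from $1$ to $-1$ and the others are fixed, so (iii) follows from (C) and (Z). Finally, for $r\in[k,k+1]$,
\[\|K(\theta_r,v_r)u\|=\theta_r|\langle Tu,T^{-1/2}v_r\rangle|\,\|T^{1/2}v_r\|\leq\theta_r\sqrt{\tfrac{k+1}{k}}\,\|Tu\|.\]
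Given $b>1$, the right hand side is at most $b\|Tu\|$ for all $r$ beyond some $r_0$. The remaining operators $\K_\lambda$ are uniformly bounded in norm, which shows (ii).
\end{proof}

If we take $\theta_r=\frac12$ instead, the same estimates show that Theorem \ref{thm-comparison} applies to $\{T_r\}_{1\leq r\leq\infty}$ and the constant path $T$. Here $\|(T_k-T)T^{-1}\|=\frac12$ for all $k$. So the theorem covers perturbations that are discontinuous even as bounded operators from $(\Dom(T),\|\cdot\|_T)$ to $H$.

\begin{thebibliography}{99}

\bibitem{Arnold} V.I. Arnold, \textbf{Characteristic class entering in quantization conditions}, Funct. Anal. Appl. \textbf{1}, 1967, 1--13

\bibitem{APS} M.F. Atiyah, V.K. Patodi, I.M. Singer, \textbf{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. \textbf{79}, 1976, 71--99

\bibitem{BLP} B. Boo{\ss}-Bavnbek, M. Lesch, J. Phillips, \textbf{Unbounded Fredholm operators and spectral flow}, Canad. J. Math. \textbf{57}, 2005, 225--250

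\bibitem{CC} J.W. Cannon, G.R. Conner, \textbf{On the fundamental groups of one-dimensional spaces}, Topology Appl. \textbf{153}, 2006, 2648--2672

\bibitem{CFP} E. Ciriza, P.M. Fitzpatrick, J. Pejsachowicz, \textbf{Uniqueness of spectral flow}, Math. Comput. Modelling \textbf{32}, 2000, 1495--1501

\bibitem{CHKP} G.R. Conner, W. Herfort, C. Kent, P. Pave\v{s}i\'c, \textbf{A canonical splitting of the first homology group of Peano continua}, arXiv:2608.16780

\bibitem{DSW} N. Doll, H. Schulz-Baldes, N. Waterstraat, \textbf{Spectral Flow: A Functional Analytic and Index-Theoretic Approach}, De Gruyter Studies in Mathematics \textbf{94}, 2023

\bibitem{EF} K. Eda, H. Fischer, \textbf{Cotorsion-free groups from a topological viewpoint}, Topology Appl. \textbf{214}, 2016, 21--34; arXiv:1409.0567

\bibitem{Fuchs} L. Fuchs, \textbf{Infinite Abelian Groups}, Vol. I, Academic Press, 1970

\bibitem{HH} W. Herfort, W. Hojka, \textbf{Cotorsion and wild homology}, Israel J. Math. \textbf{221}, 2017, 275--290

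\bibitem{Higman} G. Higman, \textbf{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. \textbf{27}, 1952, 73--81

\bibitem{IJSW} M. Izydorek, J. Janczewska, M. Starostka, N. Waterstraat, \textbf{On the uniqueness of the $G$-equivariant spectral flow}, SIGMA \textbf{22}, 2026, 029; arXiv:2508.01061

\bibitem{IJW} M. Izydorek, J. Janczewska, N. Waterstraat, \textbf{The equivariant spectral flow and bifurcation of periodic solutions of Hamiltonian systems}, Nonlinear Anal. \textbf{211}, 2021, 112475

\bibitem{Kato} T. Kato, \textbf{Perturbation Theory for Linear Operators}, Classics in Mathematics, Springer, 1995

\bibitem{Lesch} M. Lesch, \textbf{The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators}, Contemp. Math. \textbf{366}, 2005, 193--224

\bibitem{PW} J. Pejsachowicz, N. Waterstraat, \textbf{Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type}, J. Fixed Point Theory Appl. \textbf{13}, 2013, 537--560

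\bibitem{Phillips} J. Phillips, \textbf{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. \textbf{39}, 1996, 460--467

\bibitem{RS} J. Robbin, D. Salamon, \textbf{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27}, 1995, 1--33

\bibitem{SW} M. Starostka, N. Waterstraat, \textbf{On a comparison principle and the uniqueness of spectral flow}, arXiv:1910.05183, 2019

\bibitem{Weidmann} J. Weidmann, \textbf{Linear Operators in Hilbert Spaces}, Graduate Texts in Mathematics \textbf{68}, Springer, 1980

\bibitem{Wust} R. W\"ust, \textbf{Generalisations of Rellich's theorem on perturbation of (essentially) selfadjoint operators}, Math. Z. \textbf{119}, 1971, 276--280

\end{thebibliography}
\end{document}
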